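\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\def\proof{\smallskip\noindent{\it Proof.} }
\def\bR{{\mathbb R}}
\def\bF{{\mathbb F}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Small eigenvalues, spectral mass and a fourth root
Cheeger type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Elek \cite{Elek} showed that a bounded degree graph
with a positive proportion of small Laplacian eigenvalues contains linearly
many disjoint small sets with small boundary. We prove that every weighted
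graph on $n$ vertices has, for all $\ell\le k\le n$, a system of $\ell$
disjoint sets of conductance at most
$C\sqrt{\lambda_k}\,\big(\log\frac{4n}{k-\ell+1}\big)^{1/4}$.
Already for $\ell=k$ this improves the best known bound
$C\sqrt{\lambda_k\log k}$ whenever $\log k$ is much larger than
$\sqrt{\log n}$. We also extend the small set theorem of Arora, Barak and
Steurer from one set to many disjoint sets. As a consequence, Elek's theorem
holds without a degree bound, and a proportion $t$ of small eigenvalues gives
$t^{1+\eta}n/4$ sets of size at most $4t^{-1-\eta}$. A positive $\eta$ is
necessary if the spectral threshold is to be independent of $t$.

\vskip 0.2in
\noindent{\bf AMS Subject Classifications:} 05C50, 05C48, 60J27
\vskip 0.2in
\noindent{\bf Keywords:} higher order Cheeger inequalities, density of states,
heat kernel, small set expansion
\newpage

\section{Introduction}
\subsection{Small eigenvalues and sets with small boundary}

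We begin with the notation and the theorem of \cite{Elek}. Let $G$ be a finite
simple graph on $n$ vertices. For $A\subseteq V(G)$, let $\partial A$ be the
set of those vertices of $A$ that have a neighbour outside $A$. We call a
nonempty set $A$ an {\it $\epsilon$-F\o lner set} if
$|\partial A|\le\epsilon|A|$. Let $s(G,E)$ be the number of eigenvalues of the
combinatorial Laplacian in $[0,E]$, counted with multiplicity and divided
by $n$.

\begin{theorem}[Elek]\label{t1}
Given $\epsilon>0$ and $d$, there is $E=E(\epsilon,d)>0$ with the following
property. For each $t>0$ there are $s(t)>0$ and $k(t)$ such that every large
enough connected graph with degrees at most $d$ and $s(G,E)\ge t$ contains
$s(t)n$ disjoint connected $\epsilon$-F\o lner sets of size at most $k(t)$.
\end{theorem}

\noindent
The proof goes through a graph limit and gives no estimate for $s(t)$ or
$k(t)$. The later quantitative results concern {\it weighted graphs}
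$G=(V,w,\mu)$, given by
\begin{itemize}
\item a set $V$ of $n$ vertices,
\item weights $w(x,y)=w(y,x)\ge0$ on the pairs of distinct vertices,
\item weights $\mu(x)>0$ on the vertices.
\end{itemize}
The Laplacian $\Delta f(x)=\mu(x)^{-1}\sum_y w(x,y)(f(x)-f(y))$ is
self-adjoint on the real space $l^2(V,\mu)$. Its eigenvalues are
$0=\lambda_1\le\dots\le\lambda_n$ and its quadratic form is
$$\cE(f)=\sum_{\{x,y\}}w(x,y)(f(x)-f(y))^2\,.$$
Unit weights on the vertices and edges give the combinatorial Laplacian. We
call $G$ {\it substochastic} if $\sum_yw(x,y)\le\mu(x)$ for all $x$. This
covers the normalized Laplacian, with or without loops.

For disjoint sets put $w(A,B)=\sum_{x\in A,y\in B}w(x,y)$, and let
$\cut(A)=w(A,V\setminus A)$. The {\it conductance} of $A\ne\emptyset$ is
$\cut(A)/\mu(A)$. Define
$$\varphi_\ell=\min_{A_1,\dots,A_\ell}\max_i\frac{\cut(A_i)}{\mu(A_i)}\,,
\qquad
\nu_\ell=\min_{u_1,\dots,u_\ell}\max_i\frac{\cE(u_i)}{\|u_i\|^2}\,,$$
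where the $A_i$ are disjoint nonempty sets and the $u_i$ are nonzero functions
with disjoint supports. All logarithms are natural.

\subsection{Higher order Cheeger inequalities}

Two kinds of estimates are known for the normalized Laplacian. The first kind
produces many sets, with a loss depending on $k$. Lee, Oveis Gharan and
Trevisan \cite{LOT} proved $\varphi_k\le Ck^2\sqrt{\lambda_k}$ and, settling a
conjecture of Miclo, $\nu_k\le Ck^6\lambda_k$. They, and independently Louis,
Raghavendra, Tetali and Vempala \cite{LRTV}, found a constant fraction of $k$
disjoint sets of conductance $C\sqrt{\lambda_k\log k}$ (see \cite{MMSV} for a
version with buffers). After polylogarithmic bounds by Lau and by Li, which are
described in \cite{Li}, Li \cite{Li} recently proved
\begin{equation}\label{eli}
\varphi_k\le C\sqrt{\lambda_k\log(k+1)}\,.
\end{equation}
As a function of $k$ alone this is optimal, the examples having $2^k$ vertices.
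In Theorem~\ref{t1}, however, $k$ is proportional to $n$ and $\lambda_k$ is
only bounded by a constant, so (\ref{eli}) says nothing for large $n$.

The second kind works well for large $k$, but produces a single set. By the
theorem of Arora, Barak and Steurer \cite{ABS}, as sharpened in
\cite{Ste,OT,OW}, a regular graph has for each $0<\alpha<1$ a set $A$ with
\begin{equation}\label{eabs}
|A|\le\frac{Cn}{k^{1-\alpha}}\,,\qquad
\frac{\cut(A)}{\mu(A)}\le C\sqrt{\frac{\lambda_k\log n}{\alpha\log k}}\,.
\end{equation}
To reach the size $O(n/k)$ one has to take $\alpha$ of order $1/\log k$, and
then the loss is $\sqrt{\log n}$. Our main result contains both estimates and
replaces this square root by a fourth root.

\begin{theorem}\label{t2}
There is an absolute constant $C$ such that the following holds. Let
$1\le\ell\le k\le n$ and
$$\Lambda=\log\frac{4n}{k-\ell+1}\,,\qquad
\Gamma=\min\Big\{\sqrt\Lambda\,,\ 1+\frac{\Lambda}{\log(k/\ell)}\,,\
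\log(4k)\Big\}\,,$$
where the middle term is omitted if $\ell=k$. Then
\begin{itemize}
\item[(a)] $\varphi_\ell\le C\sqrt{\Gamma\lambda_k}$ for every substochastic
graph on $n$ vertices,
\item[(b)] $\nu_\ell\le C\,\Gamma\lambda_k$ for every weighted graph on $n$
vertices.
\end{itemize}
\end{theorem}

\noindent
The first term of the minimum gives
$$\varphi_k\le C\sqrt{\lambda_k}\,(\log 4n)^{1/4}\,,\qquad
\varphi_{\lceil(1-\delta)k\rceil}\le
C\sqrt{\lambda_k}\,\Big(\log\frac{4n}{\delta k}\Big)^{1/4}
\quad(0<\delta<1)\,.$$
So (\ref{eli}) can be sharp only when $\log k=O(\sqrt{\log n})$. As far as we
know, the fourth root is new even if one asks for just one set of size
$O(n/k)$. The second term gives $\lfloor k^{1-\alpha}\rfloor$ disjoint sets
with the conductance in (\ref{eabs}). For the third term, part (a) is Li's
theorem, while part (b) gives $\nu_k\le C\lambda_k\log(4k)$.

The last bound has the optimal order in $k$. Indeed, on the discrete cube
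$\{0,1\}^{k-1}$ with unit weights we have $\lambda_k=2$, and the logarithmic
Sobolev inequality \cite{Gross} gives
$\cE(u)\ge\|u\|^2\log(n/|\supp u|)$, whence $\nu_k\ge\log k$. The same example
shows that the factor $\sqrt{\log 4n}$ in (b) cannot be replaced by
$o(\log\log n)$. We do not know the true order. This is closely related to the
question of how tight (\ref{eabs}) is, for which see \cite{BGH}.

Part (b) leads to the following form of Theorem \ref{t1}.

\begin{theorem}\label{t3}
There is an absolute constant $c>0$ such that the following holds. Let
$0<\epsilon,t\le1$ and $0\le\eta\le1$, and put
$$E=c\,\epsilon^2\max\Big\{\eta\,,\ \frac1{\sqrt{\log(8/t)}}\Big\}\,.$$
Then every simple graph on $n$ vertices with $s(G,E)\ge t$ contains at least
$t^{1+\eta}n/4$ disjoint connected $\epsilon$-F\o lner sets of size at most
$4t^{-1-\eta}$.
\end{theorem}

\noindent
Thus for any $0<\eta\le1$, Theorem \ref{t1} holds with $E=c\eta\epsilon^2$,
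$s(t)=t^{1+\eta}/4$ and $k(t)=4t^{-1-\eta}$, with no condition on the degrees
or on the size of the graph. If $E$ does not depend on $t$, then the loss of a
power of $t$ is unavoidable, even for bounded degrees.

\begin{theorem}\label{t4}
There is $\epsilon_0>0$ such that for every $E>0$ there exist $\eta>0$ and
arbitrarily small values of $t>0$ with the following property. There are
arbitrarily large connected graphs $G$ with degrees at most $5$ and
$s(G,E)\ge t$ in which every disjoint system of $\epsilon_0$-F\o lner sets has
at most $t^{1+\eta}|V(G)|$ members.
\end{theorem}

The idea behind Theorem \ref{t2} is to measure a set by its {\it spectral
mass}, the part of the dimension of a low energy space that it carries. A heat
kernel argument cuts the graph into pieces of mass about $e^T$, at a cost of
about $\sqrt{\lambda_k\Lambda/T}$. Each piece then behaves as if there were
only $e^T$ small eigenvalues, so geometric rounding inside it costs
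$\sqrt{\lambda_kT}$. The two costs are added rather than multiplied, and we
take $T=\sqrt\Lambda$.

Several ingredients are borrowed. The trace argument and the repeated removal
of sets in Proposition \ref{pheat} are those of \cite{ABS}, run here with
respect to the spectral mass. The normalized spectral embedding and the use of
its isotropy come from \cite{LOT,LRTV}. The random partition in Proposition
\ref{pthin} is a standard one, see \cite{CCGGP,KT}. From \cite{Li} we take the
notion that we call thinness, the selection step on which Proposition
\ref{pcore} is modelled, and the idea of counting a set once or twice according
to its inner spectral gap. The boundary inequality (\ref{estable}) is
attributed there to Lau. Our bookkeeping inequality (\ref{ebook}) takes the
place of the Gram matrix decomposition and the maximal inequality of \cite{Li}.
Smoothing a set by a random walk, which we use to pass from (a) to (b), is a
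familiar device in small set expansion, see e.g.\ \cite{RS}. The proofs of
Theorems \ref{t2} and \ref{t3} below do not rely on any of these papers.

\section{The spectral mass}\label{smass}

In this section $G$ is substochastic. For $g\ge0$ the Cauchy--Schwarz
inequality gives the usual estimate
\begin{equation}\label{esweep}
\int_0^\infty\cut(\{g^2>r\})\,dr=\sum_{\{x,y\}}w(x,y)|g(x)^2-g(y)^2|
\le\sqrt{2\cE(g)}\,\|g\|\,.
\end{equation}
Since $\int_0^\infty\mu(\{g^2>r\})\,dr=\|g\|^2$, the support of a nonzero
$g\ge0$ contains a set of conductance at most $\sqrt{2\cE(g)}/\|g\|$.

Let $\lambda>0$, and let $W\subseteq l^2(V,\mu)$ be a subspace of dimension
$p\ge1$ such that $\cE(f)\le\lambda\|f\|^2$ for all $f\in W$. Choose an
orthonormal basis $f_1,\dots,f_p$ of $W$. The {\it spectral mass} of
$A\subseteq V$ is
$$m(A)=m_W(A)=\sum_{j=1}^p\|1_Af_j\|^2\,.$$
This is the trace of the form $f\mapsto\|1_Af\|^2$ on $W$. Hence it does not
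depend on the basis, and $m_{W'}(A)\le m_W(A)$ if $W'\subseteq W$. For the zero
subspace the mass is zero. We call $A$ {\it thin} if $m_{W'}(A)\le1/16$ for
some subspace $W'\subset W$ of codimension one. Subsets of thin sets are thin.

Let $F=(f_1,\dots,f_p):V\to\bR^p$ and $X=\{x:F(x)\ne0\}$, so that
$m(x)=\mu(x)|F(x)|^2$ and $m(X)=p$. For $x,y\in X$ put
$$a_x=\frac{F(x)}{|F(x)|}\,,\qquad
\kappa(x,y)=w(x,y)\min\{|F(x)|^2,|F(y)|^2\}\,.$$
The weighted graph $(X,\kappa,m)$ is substochastic. By orthonormality,
\begin{equation}\label{eiso}
\sum_{x\in X}m(x)\<v,a_x\>^2=|v|^2\qquad(v\in\bR^p)\,.
\end{equation}
We have $\sum_j\cE(f_j)\le\lambda p$, and for $x,y\in X$
$$|F(x)-F(y)|^2=(|F(x)|-|F(y)|)^2+|F(x)||F(y)|\,|a_x-a_y|^2\,.$$
Therefore
\begin{equation}\label{eenergy}
\cE(|F|)\le\lambda p\,,\qquad
\sum_{\{x,y\}\subseteq X}\kappa(x,y)|a_x-a_y|^2\le\lambda p\,.
\end{equation}
A {\it packing} is a family $\cP$ of disjoint subsets of $X$. Its mass and its
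cost are
$$m(\cP)=\sum_{B\in\cP}m(B)\,,\qquad
\cost(\cP)=\sum_{B\in\cP}\kappa(B,X\setminus B)\,.$$

\begin{proposition}\label{pheat}
For every $T\ge1$ there is a packing $\cP$ such that $m(\cP)\ge3p/4$, each
member of $\cP$ has mass at most $8e^T$, and
$$\cost(\cP)\le12\,p\,\sqrt{\lambda\Big(1+\frac{\log(4n/p)}{T}\Big)}\,.$$
\end{proposition}

\proof
Put $s=T/(4\lambda)$ and $\theta=(T+\log(4n/p))/s$. We claim that every
$Y\subseteq X$ with $M:=m(Y)>p/4$ has a nonempty subset $B$ such that
\begin{equation}\label{eclaim}
m(B)\le8e^T\,,\qquad\kappa(B,Y\setminus B)\le\sqrt{8\theta}\,m(B)\,.
\end{equation}
Let $L$ be the Laplacian of the weighted graph $(Y,\kappa,m)$, in which only
the pairs inside $Y$ are kept. In this proof, norms and inner products of
functions are taken with respect to $m$ on $Y$. Let $\psi_i$ be an orthonormal
eigenbasis of $L$, with eigenvalues $\sigma_i$, and put
$$q_i=\Big|\sum_{x\in Y}m(x)\psi_i(x)a_x\Big|^2\,.$$
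By (\ref{eiso}) and the Cauchy--Schwarz inequality, $q_i\le1$. Expanding the
coordinates of $x\mapsto a_x$ in the eigenbasis, we get
$$\sum_iq_i=M\,,\qquad
\sum_iq_i\sigma_i=\sum_{\{x,y\}\subseteq Y}\kappa(x,y)|a_x-a_y|^2
\le\lambda p\le4\lambda M\,.$$
Let $Z(r)=\Tr e^{-rL}$. By Jensen's inequality,
$$Z(s)\ge\sum_iq_ie^{-s\sigma_i}\ge Me^{-4\lambda s}=Me^{-T}\,.$$
The function $\log Z$ is convex and $Z(0)\le n$, so
$$-\frac{Z'(s)}{Z(s)}\le\frac1s\log\frac{Z(0)}{Z(s)}\le\theta\,.$$
For $z\in Y$ let $h_z=e^{-sL/2}(1_{\{z\}}/\sqrt{m(z)})$. The heat semigroup
preserves positivity and integrals, hence $h_z\ge0$ and $\|h_z\|_1^2=m(z)$.
The functions $1_{\{z\}}/\sqrt{m(z)}$ form an orthonormal basis, so
$\sum_z\|h_z\|_2^2=Z(s)$ and $\sum_z\<h_z,Lh_z\>=-Z'(s)$. Consequently
$$\sum_z\Big(\theta^{-1}\<h_z,Lh_z\>+e^{-T}\|h_z\|_1^2\Big)
\le2\sum_z\|h_z\|_2^2\,.$$
Thus some $h=h_z$ satisfies both $\<h,Lh\>\le2\theta\|h\|_2^2$ and
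$\|h\|_1^2\le2e^T\|h\|_2^2$.

Let $b=\|h\|_2^2/(4\|h\|_1)$ and $g=(h-b)_+$. From $g^2\ge h^2-2bh$ we get
$\|g\|_2^2\ge\|h\|_2^2/2$. Hence
$$\<g,Lg\>\le\<h,Lh\>\le4\theta\|g\|_2^2\,,\qquad
m(\supp g)\le\|h\|_1/b\le8e^T\,.$$
Now (\ref{esweep}), applied in $(Y,\kappa,m)$, gives (\ref{eclaim}).

Start with $Y=X$ and remove such sets $B$ one after another, until
$m(Y)\le p/4$. Let $\cP$ consist of the removed sets. A pair $\{x,y\}$ that
contributes to $\cost(\cP)$ does so at most twice. It also appears in
$\kappa(B,Y\setminus B)$ at the step when the first of its two points is
removed. Therefore $\cost(\cP)\le2\sqrt{8\theta}\,p$. Since
$\theta=4\lambda(1+\log(4n/p)/T)$ and $2\sqrt{32}<12$, we are done. \qed

\medskip
The cost of the next step depends only on the mass of the pieces. Neither $n$
nor $p$ appears under the square root.

\begin{proposition}\label{pthin}
Let $T\ge1$, and let $\cP$ be a packing with $m(\cP)\ge3p/4$ whose members have
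mass at most $8e^T$. Then there is a packing $\cQ$ of thin sets such that
$$m(\cQ)\ge p/2\,,\qquad\cost(\cQ)\le\cost(\cP)+400\,p\sqrt{\lambda T}\,.$$
\end{proposition}

\proof
Let $R=100\sqrt T$ and $d_{xy}=|a_x-a_y|$. Let $\rho_x$ be the Gaussian density
on $\bR^p$ with mean $Ra_x$ and identity covariance. Let
$D_x\subset\bR^p\times[0,\infty)$ be the region under its graph, which has
volume one. Take an infinite sequence of independent uniform points in
$\bigcup_{x\in X}D_x$, and label each $x\in X$ by the index of the first point
that falls in $D_x$.

The vertices $x$ and $y$ get the same label exactly when the first point in
$D_x\cup D_y$ lies in $D_x\cap D_y$. The volume of $D_x\cup D_y$ is at least
one, so
\begin{align}
\Pr(\text{the labels differ})&\le\int|\rho_x-\rho_y|\le Rd_{xy}\,,
\label{esep}\\
\Pr(\text{the labels agree})&\le\int\sqrt{\rho_x\rho_y}
=e^{-R^2d_{xy}^2/8}\,.\label{ecoll}
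\end{align}
In (\ref{esep}) we used that the derivative of the standard Gaussian density in
a unit direction has $L^1$-norm $\sqrt{2/\pi}<1$.

Split each member of $\cP$ into {\it cells} according to the labels. Let $J$ be
the total $\kappa$-weight of the pairs with different labels. The weight of all
pairs is at most $p$. So (\ref{esep}), (\ref{eenergy}) and the Cauchy--Schwarz
inequality show that the expectation of $J$ is at most $Rp\sqrt\lambda$.

Fix $x\in B\in\cP$ and let $Q_x$ be the cell of $x$. The subspace
$W_x=\{\<v,F(\cdot)\>:v\perp a_x\}$ has codimension one in $W$, and
$$m_{W_x}(Q_x)=\sum_{y\in Q_x}m(y)(1-\<a_x,a_y\>^2)
\le\sum_{y\in Q_x}m(y)\min\{1,d_{xy}^2\}\,.$$
If $d_{xy}\le1$, then $\<a_x,a_y\>\ge1/2$. By (\ref{eiso}), such vertices $y$
have total mass at most $4$. The other vertices of $B$ have total mass at most
$8e^T$. By (\ref{ecoll}) and the inequality $d^2e^{-R^2d^2/8}\le3/R^2$, the
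expectation of $m_{W_x}(Q_x)$ is at most
$$\frac{12}{R^2}+8e^{T-R^2/8}\le\frac1{800}\,.$$
Hence $Q_x$ fails to be thin with probability at most $1/50$. So the expected
total mass of the cells that are not thin is at most $p/50$.

By Markov's inequality, there is an outcome in which this mass is at most $p/4$
and $J\le2Rp\sqrt\lambda$. Let $\cQ$ be the family of the thin cells of that
outcome. Then $m(\cQ)\ge p/2$ and $\cost(\cQ)\le\cost(\cP)+2J$. \qed

\section{The proof of Theorem \ref{t2}}

Let $G$ be substochastic and let $\tau>0$. A {\it core} is a set that is
minimal, with respect to inclusion, among the nonempty sets of conductance at
most $\tau$. If $S$ is a core and $A\subseteq S$, then
\begin{equation}\label{estable}
w(A,V\setminus S)-w(A,S\setminus A)=\cut(S)-\cut(S\setminus A)\le\tau\mu(A)\,.
\end{equation}
This is trivial for $A=\emptyset$, and otherwise
$\cut(S\setminus A)\ge\tau\mu(S\setminus A)$ by minimality. It follows that
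\begin{equation}\label{einside}
\cut(A)\le\tau\mu(A)+2w(A,S\setminus A)\qquad(A\subseteq S)\,.
\end{equation}
Now let $D\subseteq V$ be arbitrary and $A=D\cap S$. Then
$\cut(D\setminus S)-\cut(D)=w(A,D\setminus S)-w(A,V\setminus D)$, which is at
most the left side of (\ref{estable}). Removing cores one at a time, we see
that for every union $U$ of disjoint cores
\begin{equation}\label{eoutside}
\cut(D\setminus U)\le\cut(D)+\tau\mu(D\cap U)\qquad(D\subseteq V)\,.
\end{equation}

\begin{proposition}\label{pcore}
Let $W$ be as in Section \ref{smass}, and let $\cP$ be a packing with
$$m(\cP)\ge p/2\,,\qquad\cost(\cP)+p\sqrt{2\lambda}\le\tau p/4\,.$$
If $U$ is a union of disjoint cores and $m(U)\le p/8$, then $B\setminus U$
contains a core for some $B\in\cP$.
\end{proposition}

\proof
Let $V_r=\{|F|^2>r\}$. The members of $\cP$ are disjoint, so
$$\sum_{B\in\cP}\cut(B\cap V_r)\le
\cut(V_r)+\sum_{B\in\cP}w(B\cap V_r,V_r\setminus B)\,.$$
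Integrate over $r>0$. By (\ref{esweep}) and (\ref{eenergy}), the first term on
the right gives at most $p\sqrt{2\lambda}$. By the definition of $\kappa$, the
second gives exactly $\cost(\cP)$. Put $A_{B,r}=(B\cap V_r)\setminus U$. Using
(\ref{eoutside}) we obtain
\begin{align*}
\int_0^\infty\sum_B\cut(A_{B,r})\,dr&\le\frac{\tau p}4+\tau m(U)
\le\frac{3\tau p}8\,,\\
\int_0^\infty\sum_B\mu(A_{B,r})\,dr&\ge m(\cP)-m(U)\ge\frac{3p}8\,.
\end{align*}
So some nonempty $A_{B,r}$ has conductance at most $\tau$, and this set
contains a core. \qed

\medskip
We turn to part (a). Fix $\lambda>\lambda_k$, and let $W_0$ be the span of the
first $k$ eigenfunctions. Let $\gamma$ be any one of the terms in the
definition of $\Gamma$. Note that $\gamma\ge1$, and set
$$\tau=1700\sqrt{\gamma\lambda}\,.$$
Then a packing satisfies the cost condition of Proposition \ref{pcore} as soon
as its cost is at most $417p\sqrt{\gamma\lambda}$. It is enough to prove
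$\varphi_\ell\le C\sqrt{\gamma\lambda}$, since we can then let $\lambda$ tend
to $\lambda_k$.

\medskip\noindent
{\it The cases $\gamma=\sqrt\Lambda$ and $\gamma=\log(4k)$.}
First we observe the following.
\begin{itemize}
\item[($*$)] Every subspace $W\subseteq W_0$ of dimension $p\ge k-\ell+1$ has a
packing of thin sets with mass at least $p/2$ and cost at most
$417p\sqrt{\gamma\lambda}$.
\end{itemize}
Indeed, take $T=\gamma$. If $\gamma=\sqrt\Lambda$, then
$\log(4n/p)\le\gamma^2$, so the packing of Proposition \ref{pheat} has cost at
most $12p\sqrt{\lambda(1+\gamma)}\le17p\sqrt{\gamma\lambda}$. We apply
Proposition \ref{pthin} to it. If $\gamma=\log(4k)$, we apply Proposition
\ref{pthin} to the packing $\{X\}$, whose cost is zero.

For $S\subseteq V$, let $\cE_S$ be the part of $\cE$ that comes from the pairs
inside $S$. Call a core $S$ {\it rigid} if
$$\cE_S(f)\ge16\lambda\|1_Sf\|^2\quad\text{whenever}\quad\<f,1_S\>=0\,.$$
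If $S$ is not rigid, then the Laplacian $\Delta_S$ of the induced weighted
graph $(S,w,\mu)$ has an eigenfunction $f$, orthogonal to the constants, with
eigenvalue below $16\lambda$. Both $f_+$ and $f_-$ are nonzero. We have
$\cE_S(f_+)\le\<f_+,\Delta_Sf\>\le16\lambda\|f_+\|^2$, and likewise for $f_-$.
By (\ref{esweep}) in the induced graph and by (\ref{einside}), a core that is
not rigid contains two disjoint sets of conductance at most
$\tau+2\sqrt{32\lambda}\le2\tau$.

Consider the triples $(\cS_1,\cS_2,W)$ with the following properties.
\begin{itemize}
\item $\cS_1$ is a family of rigid cores and $\cS_2$ is a family of cores that
are not rigid. All these cores are pairwise disjoint. We write $U_1$ and $U_2$
for the unions of the two families.
\item $W$ is a subspace of $W_0$, orthogonal to $1_S$ for every $S\in\cS_1$.
\item We have
\begin{equation}\label{ebook}
k-\dim W+16\,m_W(U_2)\le|\cS_1|+2|\cS_2|\,.
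\end{equation}
\end{itemize}
The triple $(\emptyset,\emptyset,W_0)$ is one of them. Choose a triple with the
largest number of cores and, subject to this, with the smallest $p=\dim W$. If
$|\cS_1|+2|\cS_2|\ge\ell$, then $\varphi_\ell\le2\tau$ and we are done. Suppose
that $|\cS_1|+2|\cS_2|\le\ell-1$. Then $p\ge k-\ell+1$ by (\ref{ebook}).

Let $f_1,\dots,f_p$ be an orthonormal basis of $W$. By rigidity,
$$\|1_{U_1}f_j\|^2\le\frac1{16\lambda}\sum_{S\in\cS_1}\cE_S(f_j)
\le\frac{\cE(f_j)}{16\lambda}\le\frac1{16}\,.$$
Also $\|1_{U_2}f_j\|^2\le1/16$. Otherwise we could delete $f_j$ from the basis
without violating (\ref{ebook}), against the minimality of $p$. Therefore
$m_W(U_1\cup U_2)\le p/8$. By ($*$) and Proposition \ref{pcore}, there is a
thin core $S$ disjoint from $U_1\cup U_2$.

If $S$ is rigid, add it to $\cS_1$ and replace $W$ by $W\cap1_S^\perp$. The
left side of (\ref{ebook}) grows by at most $1$, and the right side grows by
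$1$. If $S$ is not rigid, add it to $\cS_2$ and replace $W$ by a subspace $W'$
of codimension one with $m_{W'}(S)\le1/16$. The left side grows by at most $2$,
and the right side grows by $2$. Either way we get a triple with more cores,
contrary to our choice.

\medskip\noindent
{\it The case $\gamma=1+\Lambda/\log(k/\ell)$.}
If $\log(k/\ell)\le10$, then $\gamma\ge1+\Lambda/10\ge\sqrt\Lambda/2$, and the
bound follows from the one just proved. Otherwise apply Proposition \ref{pheat}
to $W_0$ with $T=\frac12\log(k/\ell)>5$. Since $\log(4n/k)\le\Lambda$, the
packing has cost at most $17k\sqrt{\gamma\lambda}$. Since $e^T>64$, its members
have mass at most $8e^T\le k/(8\ell)$. So a union of fewer than $\ell$ cores,
each contained in a member of the packing, has mass at most $k/8$. Applying
Proposition \ref{pcore} $\ell$ times, we get $\ell$ disjoint cores. Hence
$\varphi_\ell\le\tau$, and part (a) is proved.

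\medskip\noindent
{\it Part (b).} Let $G$ be any weighted graph, let $C_0$ be the constant
obtained in (a), and take $\sigma>16C_0^2\Gamma\lambda_k$. The operator
$$P=\sigma(\sigma+\Delta)^{-1}
=\int_0^\infty\sigma e^{-\sigma r}e^{-r\Delta}\,dr$$
is self-adjoint on $l^2(V,\mu)$, preserves positivity and fixes the constants.
Hence $I-P$ is the Laplacian of the substochastic graph $(V,w',\mu)$, where
$w'(x,y)=\<1_{\{x\}},P1_{\{y\}}\>$. Its $k$-th eigenvalue is
$\lambda_k/(\sigma+\lambda_k)\le\lambda_k/\sigma$. By (a), this graph has
disjoint sets $A_1,\dots,A_\ell$ of conductance at most $1/4$, that is,
$$\<P1_{A_i},1_{A_i}\>\ge\tfrac34\,\mu(A_i)\,.$$
Put $u_i=(P1_{A_i}-\frac12)_+$. The functions $P1_{A_i}$ are nonnegative and
their sum is at most $1$, so the $u_i$ have disjoint supports. We have
$\<u_i,1_{A_i}\>\ge\mu(A_i)/4$, hence $\|u_i\|^2\ge\mu(A_i)/16$. In the
original graph, the spectral theorem gives
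$$\cE(u_i)\le\cE(P1_{A_i})\le
\mu(A_i)\max_{x\ge0}\frac{\sigma^2x}{(\sigma+x)^2}=\frac\sigma4\,\mu(A_i)\,.$$
Thus $\nu_\ell\le4\sigma$, and so $\nu_\ell\le64C_0^2\Gamma\lambda_k$. \qed

\section{The proof of Theorem \ref{t3}}

Give unit weights to the vertices and edges of $G$. Let $c=1/(12C)$, where $C$
is the constant of Theorem \ref{t2}, and put $k=\lceil tn\rceil$ and
$\ell=\lceil t^{1+\eta}n/2\rceil$. Then $\ell\le k$ and $\lambda_k\le E$.

We claim that $\nu_\ell\le\epsilon^2/4$. As $\nu_1=0$, we may assume
$\ell\ge2$. Then $\ell\le t^{1+\eta}n$, so $\log(k/\ell)\ge\eta\log(1/t)$. Also
$k-\ell+1\ge tn/2$, so $\Lambda\le\log(8/t)$ and $\Gamma\le\sqrt{\log(8/t)}$.
If $\eta>0$, then in addition $\Gamma\le3/\eta$. For $t\ge1/8$ this follows
from $\sqrt{\log64}<3$. For $t<1/8$ we have $\Lambda\le2\log(1/t)$, and hence
$\Gamma\le1+2/\eta$. So $\Gamma E\le3c\epsilon^2$ in all cases, and the claim
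follows from Theorem \ref{t2}(b).

Let $u$ be one of the $\ell$ functions obtained. Passing to $|u|$, we may
assume $u\ge0$. For each vertex $x$, let $x'$ minimize $u$ among $x$ and its
neighbours. The edges $\{x,x'\}$ with $u(x')<u(x)$ are distinct, so
\begin{align*}
\int_0^\infty|\partial\{u^2>r\}|\,dr&=\sum_x\big(u(x)^2-u(x')^2\big)
\le2\sum_xu(x)\big(u(x)-u(x')\big)\\
&\le2\|u\|\sqrt{\cE(u)}\le\epsilon\|u\|^2
=\epsilon\int_0^\infty|\{u^2>r\}|\,dr\,.
\end{align*}
Therefore the support of $u$ contains an $\epsilon$-F\o lner set $A$. Both
$|A|$ and $|\partial A|$ are additive over the connected components of $A$, so
one of the components is an $\epsilon$-F\o lner set too. This gives $\ell$
disjoint connected $\epsilon$-F\o lner sets. At least
$\ell/2\ge t^{1+\eta}n/4$ of them have size at most
$2n/\ell\le4t^{-1-\eta}$. \qed

\section{The proof of Theorem \ref{t4}}

The example is a bounded degree version of the noisy cube used in \cite{LOT},
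obtained by the usual replacement of vertices by expanders. We need two
classical facts.
\begin{itemize}
\item There is $0<h\le1$ such that for every large even $D$ some cubic graph on
$D$ vertices has at least $h|A|$ edges leaving each set $A$ with $|A|\le D/2$
\cite{Bol}.
\item For $0<\rho<1$, let $T_\rho$ be the operator that multiplies the
characters of degree $r$ on $\bF_2^d$ by $\rho^r$. If $B\subseteq\bF_2^d$ has
density $\beta$, then $\<1_B,T_\rho1_B\>\le\beta^{2/(1+\rho)}$ with respect to
the uniform probability measure. This is the hypercontractive inequality
\cite{Bon} applied to $1_B$.
\end{itemize}
Put $\epsilon_0=h/21$. Fix an integer $q\ge\max\{2,1/E\}$, and let $j=2^{4q}+1$
and $\eta=1/(4qj)$. Let $i$ be a large integer and $d=2qji$.

We define a graph $H$ on $\bF_2^d\times\{1,\dots,d\}^j$. On each {\it cloud}
$\{x\}\times\{1,\dots,d\}^j$ we place a cubic graph as above. We also join
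$(x,\omega)$ to $(x+e_{\omega_1}+\dots+e_{\omega_j},\omega)$, where
$e_1,\dots,e_d$ is the standard basis. Since $j$ is odd, these edges form a
perfect matching between distinct clouds. The graph $H$ is connected and
$4$-regular.

Let $P$ be the $j$-th power of the simple random walk on the cube $\bF_2^d$.
Its eigenvalue on the characters of degree $r$ is $(1-2r/d)^j$. For a function
that is constant on the clouds, the Rayleigh quotient in $H$ equals that of
$I-P$. We have $1-(1-2i/d)^j\le2ij/d\le E$. So the constants and the characters
of degree $i$ span a space of dimension $K+1$ on which the Rayleigh quotient is
at most $E$, where
$$K=\binom di\ge(2qj)^i\ge4^i\,2^{4qi}\,.$$

Next we show that small sets expand in $H$. Let
$\rho=e^{-2j/d}=e^{-1/(qi)}$. As $j$ is odd, $(1-2r/d)^j\le\rho^r$ for all
$0\le r\le d$, so $P\le T_\rho$ as quadratic forms. Moreover
$\frac{1-\rho}{1+\rho}=\tanh\frac1{2qi}\ge\frac1{4qi}$. Hence
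\begin{equation}\label{esse}
\<1_B,P1_B\>\le\beta/2\qquad\text{if $B$ has density }\beta\le2^{-4qi}\,.
\end{equation}
Let $A\subseteq V(H)$ with $|A|\le2^{-4qi-1}|V(H)|$. Let $A'$ be the union of
the clouds that have more than half of their vertices in $A$, and let
$b=|A\triangle A'|$. The edges inside the clouds give $\cut(A)\ge hb$. Since
$|A'|\le2|A|$, inequality (\ref{esse}) shows that at least $|A'|/2$ matching
edges leave $A'$. So $\cut(A)\ge|A'|/2-b\ge(|A|-3b)/2$. Together the two
estimates give $\cut(A)\ge h|A|/5$, and therefore $|\partial A|\ge h|A|/20$.

Finally, let $G$ consist of $N$ copies of $H$, joined in a row by $N-1$ edges
with distinct endpoints. Take the direct sum of the $N$ spaces found above, and
require equal values at the two ends of each new edge. This leaves a space of
dimension at least $NK$. Hence $s(G,E)\ge t$, where $t=K/|V(H)|$ does not
depend on $N$. For large $i$ we have $4^{-d}\le t\le d^{-j}$. In particular $t$
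tends to zero as $i$ grows, and $t^\eta\ge2^{-i}$.

By the expansion estimate, every $\epsilon_0$-F\o lner set of $G$ has more than
$2^{-4qi-1}|V(H)|$ vertices in one of the copies. So the number of members of a
disjoint system of such sets is at most
$$2^{4qi+1}N\le2^{-i}NK\le t^{1+\eta}|V(G)|\,.\qed$$

\end{document}
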